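# Brownian motion in a non-chaotic many particle system beyond the Boltzmann–Grad limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heavy square in an equilibrium gas of hard parallel squares is studied by rigorous methods. The dynamics is deterministic and non-chaotic, and all the particles interact. Simulations by Cecconi, Cencini and Vulpiani indicated that the impurity obeys the Langevin equation of kinetic theory. We prove this for a large impurity, on times short compared with its side divided by the thermal speed. At fixed density the relative error is of the order of the square root of the volume fraction, however many mean free times elapse. Ornstein–Uhlenbeck and Wiener limits follow, with no relation imposed between the dilution and the number of collisions. For an impurity that closes a channel, we also prove that the mean square displacement is of order $t$ at arbitrarily long times, for both squares and disks.

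## 1. Introduction

The theory of Brownian motion rests on the assumption that a heavy body feels its surroundings as a friction plus a white noise. Deriving this from reversible dynamics is an old problem. Since the assumption expresses a loss of memory, it has often been linked to microscopic chaos.

Cecconi, Cencini and Vulpiani [1] tested this link on two gases. Hard disks (HD) are chaotic. Hard parallel squares (HPS), studied earlier by Frisch and coworkers [2], have vanishing Lyapunov exponents. In both gases the simulated diffusion constant, velocity correlation and response of an impurity matched kinetic theory. The accompanying calculation assumed that each incoming particle is drawn afresh from equilibrium.

Most rigorous results concern a gas whose particles do not interact with each other. Holley [3] and Dürr, Goldstein and Lebowitz [4] derived the Ornstein–Uhlenbeck process in that setting. In one dimension, Sinai and Soloveichik [5] and Szász and Tóth [6] confined the diffusion constant within a factor $4/\pi$, and a Wiener limit for growing mass was obtained in [7].

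Interacting gases have been treated in the Boltzmann–Grad limit, where the volume fraction $\psi$ vanishes. Bodineau, Gallagher and Saint-Raymond derived Brownian motion for a tagged sphere [8]. In the work closest to ours, they derived the Ornstein–Uhlenbeck process for a strictly convex body among hard disks [9]. That theorem needs a mass ratio $o((\log\log\psi^{-1})^{1/2})$ and covers $o((\log\log\psi^{-1})^{1/4})$ mean free times. Later work improved the error [10] and reached the nonlinear Boltzmann equation for long times [11], but the admissible time still grows very slowly with the dilution.

The aim of this paper is to remove that restriction for the non-chaotic model. We derive the Langevin equation of [1] with an error that does not depend on the number of mean free times, and we identify its noise as an explicit function of the initial state. The impurity may be much larger than the mean free path, which is the regime opposite to that of [9].

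The mechanism is that colliding squares only exchange velocity components, as hard rods do [12]. Horizontal velocities therefore travel almost freely towards a wide vertical face, however often they change carrier. Each exchange shifts a velocity by one particle size. We absorb these shifts in a modified distance that takes the same value on touching particles. The construction is inspired by the contraction of hard rods [13] and by Richthammer's deformed translations for hard cores [14]. It reduces the dynamical problem to equilibrium averages.

Section 2 defines the model and Sect. 3 states the results. The Langevin equation is derived in Sect. 4. Scaling limits and the channel are treated in Sect. 5, and Sect. 6 discusses the scope of the results. The equilibrium estimates are proved in the Appendix.

## 2. A deterministic many particle model

### 2.1 Hard parallel squares

The mass and side of the gas squares, the temperature and $k_B$ are set to 1. The impurity is a square of mass $M$ and side $2R$, and we put $b=2R+1$. No square rotates. The box is periodic, with side $L\ge 2b$.

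Let $\mathbf V=(V,V_y)$ be the velocity of the impurity and $\mathbf X=(X,X_y)$ its displacement. Gas particle $i$ has velocity $v_i=(u_i,w_i)$ and position $q_i=(x_i,y_i)$ relative to the impurity. Thus $q_i\notin(-b/2,b/2)^2$ and $|q_i-q_j|_\infty\ge1$.

Two gas squares that meet along vertical sides exchange $u_i$ and $u_j$. A gas square meets a vertical side of the impurity when $q_i$ lies on one of the *faces*
$$\Gamma_\varepsilon=\{\varepsilon b/2\}\times[-b/2,b/2],\qquad \varepsilon=\pm1 .$$
The outgoing velocities then satisfy
$$u_i'+MV'=u_i+MV,\qquad u_i'-V'=-(u_i-V).\tag{1}$$
Collisions along horizontal sides act in the same way on the vertical components.

Brackets denote the grand canonical equilibrium average with activity $z$, and $\|\cdot\|_p$ the corresponding $L^p$ norm. The velocities are independent Gaussians, with $\langle u_i^2\rangle=1$ and $\langle V^2\rangle=1/M$. The density lies between $z(1-4z)$ and $z$. Hence $z$ is essentially the volume fraction, and the mean free time is of order $1/z$.

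The motion is a billiard flow, so it preserves this measure. Almost every trajectory has finitely many collisions in bounded time, with no simultaneous or corner contacts [16].

### 2.2 The kinetic theory prediction

Up to factors $1+O(z+1/M)$, the prediction of [1] is
$$M\,dV=-\zeta V\,dt+\sqrt{2\zeta}\,dW,\qquad \zeta=4\sqrt{2/\pi}\;zb,\tag{2}$$
where $W$ is a Wiener process. The relaxation time is $\tau=M/\zeta$ and the diffusion constant is $D_c=1/\zeta$.

For the true dynamics, let $C_V(t)=\langle V(t)V(0)\rangle$. Shifting $V(0)$ by $a$ multiplies the measure by $e^{MaV-Ma^2/2}$, so the linear response function is exactly $R_V(t)=MC_V(t)$. Define
$$\hat V(\lambda)=\int_0^\infty e^{-\lambda t}V(t)\,dt,\qquad D(\lambda)=\int_0^\infty e^{-\lambda t}C_V(t)\,dt=\lambda\|\hat V(\lambda)\|_2^2 .\tag{3}$$
Thus $D(\lambda)$ is the Green–Kubo integral cut off at time $1/\lambda$.

The time shifts $\hat V_s$ of $\hat V(\lambda)$ form a stationary process, and $X(t)=\hat V_0-\hat V_t+\lambda\int_0^t\hat V_s\,ds$. Therefore
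$$\|X(t)\|_p\le3\,\|\hat V(1/t)\|_p .\tag{4}$$

Below, $C$ and the constants in $O(\cdot)$ are independent of all the parameters.

## 3. Transport properties

### 3.1 The Langevin equation at fixed density

Consider the two *strips* $|y|\le b/2$, $b/2\le|x|\le 3b/4$ in front of the faces. Call a particle *incoming* if at time 0 it lies in a strip and $x_iu_i<0$. In free flight it would reach the plane of the face at time $t_i=(|x_i|-b/2)/|u_i|$. Put
$$F_\lambda=MV(0)+\sum_{i\ \mathrm{incoming}}2u_i\,e^{-\lambda t_i}.\tag{5}$$
The small parameters are
$$\mu=\frac1{\sqrt M}+\frac1\tau,\qquad \delta^2=z+\frac1{\lambda b}+\mu\Big(\lambda\tau+\frac1{\lambda\tau}\Big).\tag{6}$$

**Theorem 1.** *There is $\delta_0>0$ such that, whenever $\delta\le\delta_0$,*
$$\big\|(\lambda M+\zeta)\hat V(\lambda)-F_\lambda\big\|_2\le C\delta\,(\zeta/\lambda)^{1/2},\tag{7}$$
$$\big|(\lambda M+\zeta)D(\lambda)-1\big|\le C\delta,\tag{8}$$
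$$\|\hat V(\lambda)\|_4\le C(\lambda\zeta)^{-1/2}.\tag{9}$$

The sum in (5) has size $(\zeta/\lambda)^{1/2}$. So (7) says that, after a Laplace transform and up to a relative error $C\delta$,
$$M\dot V=-\zeta V+\sum_i2u_i\,\delta_{t_i}(t).$$
The noise is the one that freely moving particles would produce, although the actual particles may collide many times before $t_i$.

For example, fix a small $z$, take $M=b^{3/2}$ and let $b\to\infty$. Then $\delta^2\to z$ uniformly for $\tau\le1/\lambda\le b^{9/10}$. A single relaxation time already contains of order $\sqrt b$ mean free times.

### 3.2 Correlation, response and diffusion

**Theorem 2.** *Consider a sequence of systems and observation times $t_*\ge\tau$ with*
$$z\to0,\qquad t_*/b\to0,\qquad \mu\,t_*/\tau\to0 .$$

*(i) If $t_*=\tau$, the finite-dimensional distributions of $\sqrt M\,\mathbf V(\tau t)$ converge to those of two independent stationary Ornstein–Uhlenbeck processes with covariance $e^{-|t|}$. Moreover $R_V(\tau t)=MC_V(\tau t)\to e^{-t}$ locally uniformly in $t\ge0$.*

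*(ii) If $t_*/\tau\to\infty$, the path $\mathbf X(t_*t)/\sqrt{2D_ct_*}$ converges in law, for the locally uniform topology, to a standard planar Wiener process. Moreover $\langle X(t_*t)^2\rangle/(2D_ct_*t)\to1$ for each $t>0$.*

The activity may tend to zero arbitrarily slowly. In particular, the number $zt_*$ of mean free times may exceed any prescribed function of $1/z$.

### 3.3 Arbitrarily long times: squares and disks in a channel

Now let the impurity be a piston that closes a channel of periodic height $b\ge4$ and moves horizontally. The gas centres occupy the cylinder $[0,L]\times(\mathbb R/b\mathbb Z)$ between its two faces. The gas may consist of unit squares or of disks of unit diameter. Put
$$(\zeta_1,\zeta_2)=(\zeta,\ \pi\zeta/4)\ \text{ for HPS},\qquad(\zeta_1,\zeta_2)=(2\sqrt3\,zb,\ 2zb)\ \text{ for HD}.$$

**Theorem 3.** *Let $\eta=(z+1/M)^{1/4}$ be smaller than an absolute constant. For every $0<\lambda\le1$ and all sufficiently large $L$,*
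$$\frac{1-C\eta}{\lambda M+\zeta_1}\le D(\lambda)\le\frac{1+C\eta}{\zeta_2}.\tag{10}$$
*For every $t\ge\max(1,\tau)$ and all sufficiently large $L$,*
$$C^{-1}D_c\,t\le\langle X(t)^2\rangle\le C\,D_c\,t .\tag{11}$$

Here $z$, $b$ and $M$ stay fixed as $t$ grows. For small $\lambda$ and up to $O(\eta)$, the ratio $D(\lambda)/D_c$ lies in $[1,4/\pi]$ for squares and in $[0.92,1.60]$ for disks. The first interval is the one found in [5, 6] for the one-dimensional ideal gas.

## 4. Derivation of the Langevin equation

Put
$$n=zb,\qquad K=n/\lambda,\qquad h=\mu\tau .$$
The impurity undergoes of order $K$ collisions in time $1/\lambda$. For small $\delta$, (6) gives
$$1\le h\le\delta^2/\lambda\le\delta^4b,\qquad \mu\le\delta^2,\qquad 1\le nh\le\min(M,K).\tag{12}$$

We shall construct a function $G$, close to $F_\lambda$, that obeys $\dot G-\lambda G\approx-(\lambda M+\zeta)V$ and barely changes in collisions.

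### 4.1 A distance adapted to collisions

Let $\sigma^\varepsilon(q)$ be the sup-norm distance from $q$ to $\Gamma_\varepsilon$, and let $\sigma=\min(\sigma^+,\sigma^-)$. Note that $\sigma^++\sigma^-\ge b$.

The gap between two gas particles is $d_{ij}=|q_i-q_j|_\infty-1$. They are *linked* if $d_{ij}<1$, and the connected components are called *clusters*. For a cluster $\mathcal C$, let $|\mathcal C|$ be its size and $\sigma(\mathcal C)=\min_{j\in\mathcal C}\sigma(q_j)$. Define
$$s_i^\varepsilon=\min\Big[\sigma^\varepsilon(q_{i_k})+\sum_{l=1}^k\frac{d_{i_{l-1}i_l}}{1-d_{i_{l-1}i_l}}\Big],\tag{13}$$
where the minimum is over chains $i=i_0,\dots,i_k$ of linked particles, $k\ge0$.

Fix a smooth $\chi:[0,\infty)\to[0,1]$, equal to 1 on $[0,1/4]$ and to 0 on $[1/2,\infty)$. Put
$$\beta_i=\min(b,\,s_i^++s_i^-),\qquad\omega_i^\varepsilon=\chi(s_i^\varepsilon/\beta_i),$$
$$Y(\mathcal C)=\sum_{j\in\mathcal C}(1+|v_j|)+\max_{j\in\mathcal C}\beta_j^{-1}.$$
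The value $\beta_i=0$ requires simultaneous contacts, so it does not occur on almost any trajectory. The following properties hold for $i\in\mathcal C$.

**(a)** $s_i^\varepsilon$ depends only on the positions in $\mathcal C$, and
$$s_i^\varepsilon\ge\sigma(\mathcal C),\qquad s_i^\varepsilon\ge\sigma^\varepsilon(q_i)-2|\mathcal C| .$$
If $i$ is isolated, then $s_i^\varepsilon=\sigma^\varepsilon(q_i)$ and $\beta_i=b$.

**(b)** If $i$ and $j$ touch, their link costs nothing, so $s_i^\pm=s_j^\pm$ and $\omega_i^\pm=\omega_j^\pm$. If $q_i\in\Gamma_\varepsilon$, then $s_i^\varepsilon=0$, $\omega_i^\varepsilon=1$ and $\omega_i^{-\varepsilon}=0$.

**(c)** These functions are locally Lipschitz, and almost everywhere
$$|\nabla_js_i^\varepsilon|\le C|\mathcal C|^2,\qquad|\nabla_j\omega_i^\varepsilon|\le CY(\mathcal C)^4/b .$$

To prove (c), compare an optimal self-avoiding chain with the trivial one. Each of its links costs at most $2|\mathcal C|$, so links about to break play no role. The derivative of $d/(1-d)$ is $(1+d/(1-d))^2$, which gives the first bound.

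The second bound follows from $1/\beta_i\le8Y^2/b$. Indeed, if $|\mathcal C|\le b/8$, then $\beta_i\ge b/2$ by (a). Otherwise $1/\beta_i\le Y\le8Y^2/b$.

We call $S=\sum_{\mathcal C}H(\mathcal C)$ a *cluster sum of range $\ell$* if, for some fixed $k$,
$$|H(\mathcal C)|\le C\,Y(\mathcal C)^k\,\big(1+\sigma(\mathcal C)/\ell\big)^{-3}.$$

**Lemma 1.** *Let $z$ be small, $b$ large and $1\le\ell\le b$. A cluster sum of range $\ell$ satisfies*
$$\langle|S|\rangle\le Cn\ell,\qquad\operatorname{Var}S\le Cn\ell .$$
*Both bounds gain a factor $z$ if $H$ vanishes on isolated particles. If $n\ell\ge1$, then also $\|S-\langle S\rangle\|_8\le C(n\ell)^{1/2}$.*

The *one-particle version* of a cluster sum is obtained by treating every particle as isolated. The difference between the two is a cluster sum that gains the factor $z$.

For one-particle sums we write $\xi=(q,v)$, and $d\xi$ for $dq$ times the standard Gaussian measure in $v$.

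**Lemma 2.** *Let $z$ be small, $S=\sum_if(\xi_i)$ and $Q=z\int f^2d\xi$. Then $\operatorname{Var}S\le Q/(1-4z)$. If $f(-\xi)=-f(\xi)$, then $\langle S^2\rangle=Q(1+O(z))$. If moreover $z\to0$, $Q\to Q_\infty$ and $z\int|f|^3d\xi\to0$, then $S$ converges in law to a centred Gaussian of variance $Q_\infty$.*

Both lemmas are proved in the Appendix.

### 4.2 An almost conserved quantity

Let $G=MV+A+B$, where
$$A=\sum_{i,\varepsilon}\omega_i^\varepsilon\,2u_i\,\mathbf 1_{\{\varepsilon u_i<0\}}\,e^{-\lambda s_i^\varepsilon/|u_i|},$$
$$B=\sum_i\theta_i\big(|u_i|-|u_i-V|\big),\qquad\theta_i=\sum_\varepsilon\varepsilon\,\omega_i^\varepsilon\,\chi(s_i^\varepsilon/h).$$

The function $G$ contains no vertical velocities. By (b), it is also unchanged when two touching particles exchange $u_i$ and $u_j$. So $G$ jumps only when a particle $i$ hits a face $\Gamma_\varepsilon$.

At that moment the contribution of $i$ to $A+B$ is $u_i-\varepsilon|u_i-V|$, again by (b). Its sum with $MV$ is conserved by (1). The jump therefore comes only from the other terms of $B$:
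$$\Delta G=(V'-V)\,J,\qquad J=\sum_{j\ne i}\theta_j\,\frac{|u_j-V|-|u_j-V'|}{V'-V}.\tag{14}$$

### 4.3 Between collisions

Since $\dot q_j=v_j-\mathbf V$, we have $\dot A=A_0+A_1V+A_2V_y$, where
$$A_0=\sum_jv_j\cdot\nabla_jA,\qquad(A_1,A_2)=-\sum_j\nabla_jA .$$
The null set where the gradients do not exist is harmless: by stationarity, almost every trajectory spends zero time in it.

We have $e^{-\lambda s/|u|}\le C(1+|u|)^3(1+\lambda s)^{-3}$. Together with (a), (c) and $1/b\le\lambda$, this shows that $A$, $A_0/\lambda$, $A_1/\lambda$ and $A_2/\lambda$ are cluster sums of range $1/\lambda$.

The reflection $(x_i,u_i)\mapsto(-x_i,-u_i)$ preserves the measure. It changes the sign of $A$, $A_0$, $A_2$, of their one-particle versions, and of the sum in (5). All of these therefore have mean zero.

Let $\sum_ia(\xi_i)$ be the one-particle version of $A$. In the strips, $a$ is the summand of (5), and $v\cdot\nabla a=\lambda a$ exactly. Outside the strips, the set $\{\sigma\le s\}$ has area at most $Cs^2$, so the integral of $(1+\lambda\sigma)^{-3}$ there is $O(\lambda^{-2})$. Lemmas 1 and 2 give
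$$\lambda^{-2}\|A_0-\lambda A\|_2^2+\|MV+A-F_\lambda\|_2^2\le C\Big(zK+\frac z{\lambda^2}\Big)\le C\delta^2K.\tag{15}$$

To compute $\langle A_1\rangle$, integrate $-z\,\partial_xa$ across the two strips. The clusters and the difference between the density and $z$ contribute $O(zn)$. The exterior and the far ends of the strips contribute $O(z/\lambda)$. Thus
$$\langle A_1\rangle=2n\,\langle2u\,\mathbf 1_{\{u<0\}}\rangle+O(\delta^2n)=-\zeta/2+O(\delta^2n).\tag{16}$$
Since $\mathbf V$ is independent of the gas,
$$\|(A_1-\langle A_1\rangle)V+A_2V_y\|_4^2\le C\lambda^2K/M\le C\delta^2\lambda^2K.\tag{17}$$

We turn to $B$. For given $\mathbf V$, both $B/|V|$ and $h\dot B/(|V|(1+|\mathbf V|))$ are cluster sums of range $h$. Also $\langle B\,|\,\mathbf V\rangle=0$, because $\langle\sum_i\theta_i\rangle=0$ by reflection. Lemma 1 gives
$$\|B\|_4^2\le C\frac{nh}M\le C\delta^2K,\qquad\big\|\dot B-\langle\dot B\,|\,\mathbf V\rangle\big\|_4^2\le\frac{Cn}{Mh}\le C\delta^2\lambda^2K.\tag{18}$$
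The last step uses $1/(M\lambda h)\le\mu/(\lambda\tau)$, which follows from $M\mu^2\ge1$.

To find $\langle\dot B\,|\,\mathbf V\rangle$, insert $\dot\theta_i=\sum_j(v_j-\mathbf V)\cdot\nabla_j\theta_i$ and average first over the gas velocities. Among the terms containing $v_j$, only the one with $u_i$ survives. For a standard Gaussian $u$,
$$\langle u(|u|-|u-V|)\rangle=\sqrt{2/\pi}\,V+O(|V|^3),\qquad\langle|u|-|u-V|\rangle=O(V^2).$$
Since $\int_0^\infty\chi'=-1$, the argument used for (16) gives $\langle\sum_i\partial\theta_i/\partial x_i\rangle=-2n+O(zn+zh)$. Hence
$$\langle\dot B\,|\,\mathbf V\rangle=\big(-\zeta/2+O(\delta^2n)\big)V+O(n|\mathbf V|^3),\tag{19}$$
where the coefficient of $V$ is a constant. The squared $L^4$ norm of the last term is at most $Cn^2/M^3\le C\delta^2\lambda^2K$.

Each of (16) and (19) supplies half of the friction. Collecting (15)–(19), we obtain
$$\dot G-\lambda G=-(\lambda M+\zeta_*)V+E,\qquad\zeta_*=\zeta\,(1+O(\delta^2)),\tag{20}$$
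with $\zeta_*$ constant and
$$\|E\|_2\le C\delta\lambda\sqrt K,\qquad\|E\|_4\le C\lambda\sqrt K .$$
For the second bound, the last part of Lemma 1 is applied to $A_0-\lambda A$.

### 4.4 Collisions with the impurity

Let $d\Lambda$ give weight $|u_i'-u_i|=M|V'-V|$ to each collision on a face during $[0,1/\lambda]$, and let $\Lambda$ be the total weight. By (14), the jumps in this interval satisfy
$$\sum|\Delta G|=M^{-1}\int|J|\,d\Lambda .$$

We first bound $\Lambda$. Consider
$$\Pi=\sum_{i,\varepsilon}\varepsilon\,\omega_i^\varepsilon\,\chi(\lambda s_i^\varepsilon)\,u_i .$$
By (b), $\Pi$ increases by $|u_i'-u_i|$ in each collision on a face and has no other jumps. Both $\Pi$ and $\dot\Pi/(\lambda(1+|\mathbf V|))$ are cluster sums of range $1/\lambda$. Stationarity and Lemma 1 give
$$\|\Lambda\|_8\le2\|\Pi\|_8+\|\dot\Pi\|_8/\lambda\le CK.\tag{21}$$

Next we bound $J$. In a stationary billiard, the mean of a sum over collisions equals the duration times the flux of the invariant measure through the collision surface [16]. By the insertion formula (A.1), this flux is obtained by adding to an equilibrium configuration a particle $\xi$ on $\Gamma_\pm$, wherever there is room for it. The weight is at most $z|u-V|\,dy$ times the Gaussian measure in $v$.

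Condition on the positions, on $\mathbf V$ and on $\xi$, and let $N$ count the nonzero $\theta_j$. Each quotient in (14) is an average of $\operatorname{sgn}(u_j-V'')$ over $V''$ between $V$ and $V'$. The quotients are therefore independent, bounded by 1, and have means $O(|V|+|V'|)$. So the conditional mean of $J^8$ is at most
$$C\big[N^4+N^8(|V|+|V'|)^8\big].$$

The number $N$ is at most its value before the insertion, which is a cluster sum of range $h$, plus the size of the cluster of $\xi$. By Lemma 1 and (A.3), $\|N\|_8\le Cnh$. Using $|V'|\le|V|+2|u-V|/M$ and $nh\le M$, we find
$$\Big\langle\int J^8d\Lambda\Big\rangle\le CK\Big[(nh)^4+\frac{(nh)^8}{M^4}\Big]\le CK(nh)^4 .$$

Now $\int|J|\,d\Lambda\le(\int J^8d\Lambda)^{1/8}\Lambda^{7/8}$. The Cauchy–Schwarz inequality and (21) then give
$$\Big\|\sum|\Delta G|\Big\|_4\le\frac1M\Big\langle\int J^8d\Lambda\Big\rangle^{1/8}\langle\Lambda^7\rangle^{1/8}\le\frac{CK\sqrt{nh}}M\le C\delta\sqrt K,\tag{22}$$
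because $Knh/M^2\le\mu/(\lambda\tau)$.

### 4.5 Proof of Theorem 1

Integrate $e^{-\lambda t}G$ along a trajectory. By (20),
$$(\lambda M+\zeta_*)\hat V(\lambda)=G(0)+\int_0^\infty e^{-\lambda t}E(t)\,dt+\sum_{\rm collisions}e^{-\lambda t}\Delta G .\tag{23}$$
By stationarity, the integral has $L^p$ norm at most $\|E\|_p/\lambda$. Applying (22) on successive intervals of length $1/\lambda$ bounds the last sum by $C\delta\sqrt K$ in $L^4$.

Lemma 1 and (18) give $\|G\|_4\le C\sqrt{M+K}$, so (23) yields (9). By (9), replacing $\zeta_*$ with $\zeta$ in (23) costs $O(\delta^2\sqrt K)$. By (15) and (18), $\|G-F_\lambda\|_2\le C\delta\sqrt K$. This proves (7).

Finally, for any $\lambda,\lambda'>0$,
$$2zb\int_0^\infty\big\langle4u^2\,\mathbf 1_{\{u<0\}}\,e^{-(\lambda+\lambda')s/|u|}\big\rangle\,ds=\frac{2\zeta}{\lambda+\lambda'}.\tag{24}$$
Stopping the integral at $s=b/4$ changes it by a relative amount $O(1/((\lambda+\lambda')b))$. Lemma 2 thus gives $\langle F_\lambda^2\rangle=M+(\zeta/\lambda)(1+O(\delta^2))$. With (3) and (7), this proves (8). ∎

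## 5. Scaling limits and long times

### 5.1 Proof of Theorem 2

The hypotheses give $\delta\to0$ uniformly for $\tau/T\le1/\lambda\le Tt_*$, for each fixed $T$. Put
$$x(t)=(\zeta/t_*)^{1/2}X(t_*t),\qquad a=\lim\tau/t_*\in\{0,1\}.$$

For $\tau\le t\le t_*$, (4) and (9) give $\|X(t)\|_4\le C(t/\zeta)^{1/2}$. For $t\le\tau$ the same bound follows from $\|X(t)\|_4\le Ct/\sqrt M$. Hence
$$\|x(t)-x(s)\|_4\le C|t-s|^{1/2}\quad\text{for }|t-s|\le1,\qquad\|x(t)\|_4\le C(1+t).\tag{25}$$
The paths are tight by Kolmogorov's criterion, and $x(t)^2$ is uniformly integrable.

For each $\alpha>0$, (7) gives
$$(1+a\alpha)\,\alpha\int_0^\infty e^{-\alpha t}x(t)\,dt=(\zeta t_*)^{-1/2}F_{\alpha/t_*}+o(1)\quad\text{in }L^2.$$
Apply Lemma 2 to the gas part of any finite linear combination of the right-hand sides. There $z\int|f|^3d\xi$ is of order $(\zeta t_*)^{-1/2}$, which tends to zero because $\zeta t_*\ge M$. The covariances are given by (24), and $V(0)$ is Gaussian and independent of the gas. So the right-hand sides converge jointly to
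$$\sqrt a\,Z+\sqrt2\int_0^\infty e^{-\alpha t}\,dW(t),$$
where $Z$ is a standard Gaussian independent of $W$.

The vertical component can be included in the same linear combinations. Its strips meet the horizontal ones only at corners, so its limit is an independent copy.

By (25), the Laplace transforms pass to any limit point of the paths, and they determine its law. For $a=0$ the limit is $\sqrt2\,W$, which proves (ii). For $a=1$ it is the integral of the stationary solution of $dv=-v\,dt+\sqrt2\,dW$.

To finish (i), let $m$ be the spectral measure of $\sqrt M\,V(\tau t)$. It is a symmetric probability measure, and (8) gives
$$\int\frac\alpha{\alpha^2+\nu^2}\,dm(\nu)=\zeta D(\alpha/\tau)\to\frac1{1+\alpha}\quad\text{for all }\alpha>0.$$
Thus $m$ converges weakly to the Cauchy law, and $MC_V(\tau t)\to e^{-|t|}$ locally uniformly. It follows that $\sqrt M\,V(\tau t)$ is approximated in $L^2$ by difference quotients of $x$, uniformly along the sequence. Its finite-dimensional distributions therefore converge too. ∎

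### 5.2 Proof of Theorem 3

We use resolvent bounds of the kind familiar from stochastic lattice gases [15]. Suppose that $G$ has no jumps at all and that $G,\dot G\in L^2$. The generator $\mathcal L$ of the flow is skew-adjoint, and $(\lambda-\mathcal L)\hat V=V$. Hence $\langle VG\rangle=\langle\hat V(\lambda G+\dot G)\rangle$. Since $D(\lambda)=\langle V\hat V\rangle=\lambda\|\hat V\|_2^2$, the Cauchy–Schwarz inequality gives
$$D(\lambda)\ge\frac{\lambda\langle VG\rangle^2}{\|\lambda G+\dot G\|_2^2},\qquad\text{and}\qquad D(\lambda)\le\frac{\|V-\lambda G-\dot G\|_2^2}\lambda\ \text{ if }\langle VG\rangle=0.\tag{26}$$

In the channel take $\sigma^+=x$, $\sigma^-=L-x$ and $\beta_i=\min(L,s_i^++s_i^-)$. For disks, use Euclidean gaps. Properties (a)–(c) hold with $L$ in place of $b$. For large $L$, Lemma 1 and the variance bound of Lemma 2 hold with $n=zb$ and $1\le\ell\le L$, as noted in the Appendix.

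Let $c(u)=|u|+\eta$ for squares, and let $c$ be a fixed constant for disks. Define
$$G_1=MV+\sum_{i,\varepsilon}\omega_i^\varepsilon\,u_i\,e^{-\lambda s_i^\varepsilon/c(u_i)},\qquad G_2=\sum_{i,\varepsilon}\varepsilon\,\omega_i^\varepsilon\,e^{-\lambda s_i^\varepsilon/c(u_i)}.$$
Neither function jumps, by (b): colliding squares exchange velocity components, while collisions between disks or with the piston conserve momentum. Also $\langle VG_1\rangle=1$ and $\langle VG_2\rangle=0$.

Write $\varphi=u$ for $G_1$ and $\varphi=\varepsilon$ for $G_2$. Up to terms that vanish as $L\to\infty$, the one-particle version of the gas part of $\lambda G+\dot G$ is
$$\lambda\sum_{i,\varepsilon}\varphi\,\Big(1-\frac{\varepsilon u_i}c\Big)e^{-\lambda\sigma^\varepsilon/c}+V\lambda\sum_{i,\varepsilon}\frac{\varepsilon\varphi}c\,e^{-\lambda\sigma^\varepsilon/c}.$$

The first sum and its cluster correction have mean zero by reflection. By Lemma 2, the first sum has variance at most
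$$(1+Cz)\,\lambda n\,\langle\varphi^2(c+u^2/c)\rangle .$$
By Lemma 1, its correction has $L^2$ norm at most $C\eta^{-1}\sqrt{z\lambda n}$.

The coefficient of $V$, including its cluster correction, has mean 0 for $G_1$, because it is odd in the velocities. For $G_2$ its mean is $2n(1+O(z/\eta))$. In both cases its fluctuation contributes at most $C\eta^{-1}\sqrt{\lambda n/M}$ in $L^2$. This error and the preceding one are $O(\eta\sqrt{\lambda n})$.

Insert $G_1$ in the first bound of (26). Insert $G_2$, divided by the mean coefficient of $V$, in the second. We obtain
$$\frac{1-C\eta}{\lambda M+n\langle u^2c+u^4/c\rangle}\le D(\lambda)\le(1+C\eta)\,\frac{\langle c+u^2/c\rangle}{4n}.$$
For squares the two averages are $4\sqrt{2/\pi}+O(\eta)$ and $2\sqrt{2/\pi}+O(\eta)$. For disks, choose $c=\sqrt3$ on the left and $c=1$ on the right. This proves (10).

The upper bound in (11) follows from (3), (4) and (10). For the lower bound, let $m$ now be the spectral measure of $V$. Splitting it at $|\nu|=1/t$ gives
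$$D(\lambda)\le\lambda^{-1}m([-1/t,1/t])+2\lambda t\,D(1/t).$$
Take $\lambda t$ equal to a small absolute constant. Since $t\ge\tau$, (10) then yields $m([-1/t,1/t])\ge1/(C\zeta t)$. Finally,
$$\langle X(t)^2\rangle=\int\frac{4\sin^2(\nu t/2)}{\nu^2}\,dm(\nu)\ge\frac{t^2}2\,m([-1/t,1/t]).\qquad∎$$

## 6. Final remarks

For a large impurity, the diffusion constant, velocity correlation and response proposed in [1] are now consequences of the mechanics. No dynamical instability enters the proof. By (5), the noise comes from the many degrees of freedom of the initial state, which supports the interpretation given in [1]. The conservation laws that make the gas non-ergodic are what carry this noise intact through the collisions.

The results have three limits.

- At fixed density, the error in Theorem 1 is $O(\sqrt z)$ and is not shown to vanish.
- In the plane we need $\tau\le t_*\ll b$, and hence $M\ll zb^2$. The small impurity simulated in [1] lies outside this window. For arbitrarily long times we have only the two-sided bounds in the channel.
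- Self-diffusion of gas particles and relaxation far from equilibrium are not treated.

Theorem 3 shows that the chaotic and non-chaotic gases have comparable diffusion constants. They need not be equal once the impurity exceeds the mean free path. Heuristically, a wide face moving among disks radiates sound at speed $\sqrt2$, which would give the friction $2\sqrt2\,zb\approx0.89\,\zeta$. Among squares, Theorem 1 shows that the free-molecular value $\zeta$ persists. We have not proved the value for disks.

## Appendix. Equilibrium estimates

Let $\mathcal X$ be the gas configuration. Let $I(q)=1$ if a particle can be inserted at $q$, and $I(q)=0$ otherwise. The definition of the grand canonical measure gives the insertion formula
$$\Big\langle\sum_i\Phi(\xi_i,\mathcal X)\Big\rangle=z\int\big\langle I(q)\,\Phi(\xi,\mathcal X\cup\xi)\big\rangle\,d\xi.\tag{A.1}$$
In particular, the $j$-point densities are at most $z^j$, and $\langle1-I(q)\rangle\le4z$.

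We also use the Poincaré inequality for repulsive gases [17, 18]:
$$\operatorname{Var}S\le\frac z{1-4z}\int\big\langle I(q)\,(D_\xi S)^2\big\rangle\,d\xi,\qquad D_\xi S=S(\mathcal X\cup\xi)-S(\mathcal X).\tag{A.2}$$
Here is a short proof in the present setting. Let particles die at rate 1 and be born at rate $zI(q)\,d\xi$. This process is reversible, with Dirichlet form $z\int\langle I(D_\xi S)^2\rangle d\xi$. Run two copies with the same birth attempts and the same deaths of common particles. Each discrepancy dies at rate 1 and creates new ones at rate at most $4z$. Since the particle number is bounded, every bounded function relaxes at rate at least $1-4z$. The spectral theorem then gives (A.2).

**Proof of Lemma 1.** Insert a particle $\xi$ at an allowed point $q$, and let $\mathcal C_\xi$ be its cluster. Counting spanning trees gives
$$\mathrm{Prob}(|\mathcal C_\xi|>j)\le\frac{(j+1)^{j-1}}{j!}(16z)^j\le(16ez)^j.\tag{A.3}$$

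Suppose that $\beta_i<\kappa\le1$ for some $i\in\mathcal C_\xi$. Then a self-avoiding chain, with all gaps below $\kappa$, runs from within $\kappa$ of $\Gamma_+$ to within $\kappa$ of $\Gamma_-$. It has at least $b/2-1$ links. It therefore contains $j=\lfloor b/8\rfloor$ consecutive links that avoid $\xi$ and start within distance $b$ of $\Gamma_+$. Each link confines the next particle to an area at most $12\kappa$. For $z\le1/24$, the probability of this event is at most
$$6b^2z\,(12z\kappa)^j\le Cz\,\kappa^j.\tag{A.4}$$

The velocities are Gaussian and independent of the positions. So for any fixed $p$ and large $b$, (A.3) and (A.4) give
$$\langle I\,Y(\mathcal C_\xi)^p\rangle\le C,\qquad\langle I\,Y(\mathcal C_\xi)^p\,\mathbf 1_{\{|\mathcal C_\xi|\ge2\}}\rangle\le Cz,\tag{A.5}$$
uniformly in $q$, where the velocity of $\xi$ is averaged too.

The insertion merges fewer than $|\mathcal C_\xi|$ old clusters. None of them has a larger $Y$ or a smaller $\sigma$ than $\mathcal C_\xi$. Also $\sigma(\mathcal C_\xi)\ge\sigma(q)-2|\mathcal C_\xi|$. As $\ell\ge1$, it follows that
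$$|H(\mathcal C_\xi)|+|D_\xi S|\le C\,Y(\mathcal C_\xi)^{k+4}\,(1+\sigma(q)/\ell)^{-3}.$$
If $H$ vanishes on isolated particles, the left side is zero unless $|\mathcal C_\xi|\ge2$.

For $\ell\le b$ we have $\int(1+\sigma/\ell)^{-3}dq\le Cb\ell$. The bounds on the mean and the variance now follow from (A.1), (A.2) and (A.5).

For higher moments, put $U=S-\langle S\rangle$. Its moments up to order 8 are finite by (A.1) and (A.5). Apply (A.2) to $U^{p/2}$ and use Hölder's inequality:
$$\langle U^p\rangle\le\langle U^{p/2}\rangle^2+Cn\ell\,\big(\|U\|_p^{p-2}+1\big).$$
When $n\ell\ge1$, taking $p=4$ and then $p=8$ gives $\|U\|_8\le C(n\ell)^{1/2}$. ∎

In the channel, (A.4) is replaced by $zbL(12z\kappa)^{\lfloor L/8\rfloor}$, which serves the same purpose for large $L$. The bound $\int(1+\sigma/\ell)^{-3}dq\le Cb\ell$ holds there for every $\ell$. For disks, the areas $4$, $16$ and $12\kappa$ used above remain upper bounds.

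**Proof of Lemma 2.** The variance bound is (A.2). Let $f$ be odd, and put $U=z\int fI\,d\xi$. Both $S$ and $U$ have mean zero by symmetry.

Inserting a particle at $q$ changes $U$ by at most $z\int_{|q'-q|_\infty<1}|f|\,d\xi'$. By (A.2) and the Cauchy–Schwarz inequality, $\|U\|_2\le Cz\sqrt Q$. Formula (A.1) then gives
$$\langle S^2\rangle=z\int f^2\langle I\rangle\,d\xi+\langle SU\rangle=Q\,(1+O(z)).$$

For $\phi(t)=\langle e^{itS}\rangle$, the same formula gives
$$\phi'(t)=i\langle Ue^{itS}\rangle+iz\int f\,(e^{itf}-1)\,\langle Ie^{itS}\rangle\,d\xi .$$
Therefore
$$\phi'(t)=-tQ\,\phi(t)+O\Big(z\sqrt Q+z|t|Q+t^2z\!\int|f|^3d\xi\Big).$$
Under the stated hypotheses, $\phi(t)\to e^{-Q_\infty t^2/2}$. ∎
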